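# Conformal Holography of Higher Codimension Submanifolds to All Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blitz and Šilhan normalized the defining densities of a conformal submanifold through second order, given a parallelization of its normal bundle. We carry out the normalization to all orders, in every dimension and every codimension $k\ge2$, and then remove the parallelization. An odd-dimensional submanifold has a canonical defining density to infinite order. In even dimensions exactly two coefficients remain free, and no local conformally invariant construction can reach a higher order. We obtain obstructions of Coulomb and Willmore type in all even dimensions, and show that the Blitz–Šilhan Willmore invariant of a surface is variational. We also solve their conformal extension problem to all orders.

*Key words:* conformal geometry; submanifold embeddings; defining densities; Willmore invariant

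## 1 Introduction

A hypersurface in a conformal manifold has a preferred defining density, found by solving the singular Yamabe equation formally, whose jets produce invariants of the embedding. The recursion stops at an obstruction that generalizes the Willmore invariant [1, 8]. This obstruction is the gradient of a coefficient in a volume expansion [9, 10].

Blitz and Šilhan [3] adapted this method to submanifolds $\Lambda^n\hookrightarrow(M^d,\boldsymbol c)$ of codimension $k=d-n$. The unknown is a $k$-tuple of densities $\sigma_\alpha$ aligned with a parallelization of the normal bundle, and one asks that its conformal Gram matrix be the identity. This system is overdetermined, so one looks for a normal form instead. Their main conformal result [3, Theorem 6.2] gives one through second order when $n\neq2$, and determines $\sigma$ modulo terms of order four. A partial analysis of the third order yields a Willmore invariant for surfaces, and they ask whether it is variational [3, Remark 7.3].

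There are other approaches to higher codimension. Curry, Gover and Snell [6] developed a submanifold tractor calculus. Minimal submanifolds of Poincaré–Einstein spaces give Willmore energies and invariants in all even dimensions [11, 12], and the associated ambient space gives scalar invariants of weight at least $-n$ [5]. Closest to our setting, Kushtagi and McKeown [14] construct a single density by solving the singular Yamabe equation through order $n+2$, except in certain codimensions where logarithms intervene earlier.

In this article we complete the normalization begun in [3]. For all $n\ge1$ and $k\ge2$ we prove the following.

- There is a conformally invariant normal form to infinite order (Theorem 3.2). It determines $\sigma$ to infinite order if $n$ is odd. If $n$ is even, it determines $\sigma$ modulo order $n+1$ and $\sigma_\alpha\sigma_\alpha$ modulo order $n+3$.
- For even $n$, no local conformally invariant construction improves either of these orders (Theorem 3.3).
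- The construction can be made independent of any parallelization (Theorem 4.2).
- For even $n$, there are obstructions of Coulomb and Willmore type. In the parallelized setting, two of them form the gradient of a volume coefficient (Theorem 5.4). For surfaces we find the energy asked for in [3] (Theorem 5.5).

The dichotomy between odd and even dimensions parallels that of the ambient metric [7]. All expansions are formal, and we make no claim about convergence.

Section 2 analyzes the linearized Gram matrix and defines conformally invariant Taylor coefficients. Sections 3 and 4 contain the constructions with and without a parallelization. Section 5 treats the obstructions, and Section 6 the extension problem.

### 1.1 Notations and conventions

We use the conventions of [3], and work locally unless stated otherwise. Throughout, $n\ge1$ and $k\ge2$. The Schouten tensor is $P$, its trace is $J$, and $\Delta=\nabla^a\nabla_a$. A *parallelization* is an orthonormal frame $\{n_\alpha\}$ of $N\Lambda$ of weight $-1$. Repeated Greek indices are summed. The second fundamental form $II_{ab\alpha}$ is the tangential part of $\nabla_an_{b\alpha}$. We put $H_\alpha=\frac1n II^a{}_{a\alpha}$ and $\beta_{a\alpha\beta}=n^b_\alpha\nabla^\top_an_{b\beta}$. A *minimal scale* is a metric in $\boldsymbol c$ with $H=0$. Such scales exist, because $H$ changes by the normal derivative of the logarithm of the conformal factor.

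In a scale, a standard tractor [2] is a triple $T=(t^+,t^a,t^-)$. The tractor metric $h$ and the tractor connection are given by $T\cdot T=2t^+t^-+t^at_a$ and
$$\nabla_aT=(\nabla_at^+-t_a,\ \nabla_at^b+\delta_a^bt^-+P_a^bt^+,\ \nabla_at^--P_{ab}t^b).$$
We write $X=(0,0,1)$. On weight $w$, with $c=d+2w-2$, the Thomas operator and its hatted version are
$$Df=\big(cwf,\ c\nabla f,\ -(\Delta+wJ)f\big),\qquad \hat D=c^{-1}D .$$
They remain conformally invariant when coupled to any vector bundle connection.

Let $(y,x)$ be the Fermi coordinates of a scale and a parallelization. Put $r=|x|$ and $\theta=x/r\in\mathbb S:=S^{k-1}$, and write $\langle\cdot\rangle$ for the average over $\mathbb S$. Let $\mathcal I^m$ denote the smooth sections that are $O(r^m)$, with no condition if $m\le0$. The leading term $[f]_m$ of $f\in\mathcal I^m$ lies, at each point of $\Lambda$, in the space $\mathcal P_m$ of homogeneous polynomials of degree $m$ in $x$. Its coefficients are densities on $\Lambda$.

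In Fermi coordinates, $g^{\alpha\beta}=\delta_{\alpha\beta}+O(r^2)$, $g^{i\alpha}=O(r)$ and $\Delta x_\alpha=nH_\alpha+O(r)$. Hence, for $f_1\in\mathcal I^i$ and $f_2\in\mathcal I^j$,
$$\nabla^af_1\nabla_af_2\equiv\partial_\alpha f_1\,\partial_\alpha f_2 \bmod \mathcal I^{i+j-1},\qquad \Delta f_1\equiv\Delta_xf_1 \bmod \mathcal I^{i-1}.\tag{1.1}$$
In a minimal scale, both errors vanish to one order higher. The congruences (1.1) persist under coupling to a connection. So does their improvement, provided the connection form annihilates $N\Lambda$ along $\Lambda$.

## 2 The conformal Gram matrix

A *defining density* is a $k$-tuple $\sigma_\alpha$ of densities of weight 1 with $\sigma\equiv x \bmod \mathcal I^2$. This condition depends only on the parallelization. Following [3], put $N_\alpha=\hat D\sigma_\alpha$ and
$$G_{\alpha\beta}=N_\alpha\cdot N_\beta=\nabla^a\sigma_\alpha\nabla_a\sigma_\beta-\tfrac2d\,\sigma_{(\alpha}(\Delta+J)\sigma_{\beta)}.\tag{2.1}$$
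We also set
$$F_{\alpha\beta}=G_{\alpha\beta}-\delta_{\alpha\beta}\in\mathcal I^1,\qquad Z_\alpha=F_{\alpha\beta}\sigma_\beta\in\mathcal I^2,\qquad \rho=\sigma_\alpha\sigma_\alpha .$$
The normalization of [3] places the coefficients of $F$ in "window" representations. A coefficient $F_{\alpha\beta\gamma_1\cdots\gamma_m}$ has that symmetry exactly when its symmetrization over the last $m+1$ indices vanishes. Thus the window condition asks that $Z$ vanish.

### 2.1 The linearized problem

For $m\ge1$ and $A\in\mathcal P_{m+1}\otimes\mathbb R^k$, define
$$(K_mA)_{\alpha\beta}=2\partial_{(\alpha}A_{\beta)}-\tfrac2d\,x_{(\alpha}\Delta_xA_{\beta)},\qquad (L_mA)_\alpha=(K_mA)_{\alpha\beta}x_\beta .$$
Then $L_m$ is an endomorphism of $\mathcal P_{m+1}\otimes\mathbb R^k$. Orthogonality of polynomials will always refer to $L^2(\mathbb S)$.

**Lemma 2.1.** *Let $\sigma'-\sigma\in\mathcal I^{m+1}$ have leading term $A$, where $m\ge1$. Then $F'-F\in\mathcal I^m$ and $Z'-Z\in\mathcal I^{m+1}$, with leading terms $K_mA$ and $L_mA$.*

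*Proof.* Insert (1.1) in (2.1). The terms quadratic in $\sigma'-\sigma$ lie in $\mathcal I^{2m}\subset\mathcal I^{m+1}$. For $Z$, use $Z'-Z=(F'-F)\sigma'+F(\sigma'-\sigma)$. ∎

We study all $m$ at once by working on the sphere. Write $A=r^{m+1}(\phi\,\theta+\xi)$, with $\phi$ a function and $\xi$ a vector field on $\mathbb S$. For the rest of this subsection, $\nabla$ is the round connection and $\Delta_{\mathbb S}=\nabla^i\nabla_i$. At $r=1$,
$$\partial_iA=(\nabla_i\phi-\xi_i)\theta+\phi\,\partial_i\theta+\nabla_i\xi,$$
$$\Delta_xA=(m+1)(m+k-1)A+\big(\Delta_{\mathbb S}\phi-(k-1)\phi-2\operatorname{div}\xi\big)\theta+2\nabla\phi+\Delta_{\mathbb S}\xi-\xi .$$
With $\mu=m(m-n)$, the radial, mixed and tangential components of $K_mA$ are therefore
$$-\tfrac2d\big[(\Delta_{\mathbb S}+\mu-d)\phi-2\operatorname{div}\xi\big],\tag{2.2}$$
$$-\tfrac1d\big[(\Delta_{\mathbb S}+\mu+k-2)\xi-(d-2)\nabla\phi\big],\tag{2.3}$$
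$$2\phi\,g^{\mathbb S}_{ij}+\nabla_i\xi_j+\nabla_j\xi_i .\tag{2.4}$$
The first two make up $L_mA$.

**Lemma 2.2.**

(a) *The map $L_m$ is invertible for $m<n$, and also for $m=n$ if $n$ is odd. If $n$ is even, then*
$$\ker L_n=\ker K_n=(\operatorname{im}L_n)^\perp=\{r^nBx: B\in\mathfrak{so}(k)\}.$$

(b) *The map $K_m$ is injective unless $n$ is even and $m\in\{n,n+1\}$. For even $n$, we have $\ker K_{n+1}=\{r^{n+2}v:v\in\mathbb R^k\}$.*

*Proof.* (a) Here $\mu\le0$. Suppose $L_mA=0$, and write $\xi=\nabla\psi+\eta$ with $\operatorname{div}\eta=0$. The equations for $\eta$ and for $(\phi,\psi)$ decouple. Pairing (2.3) with $\eta$ gives
$$\mu\langle|\eta|^2\rangle=2\langle|\nabla_{(i}\eta_{j)}|^2\rangle .$$
So $\eta=0$, unless $m=n$ and $\eta=B\theta$ is a Killing field.

Expand $\phi$ and $\psi$ in spherical harmonics $Y$, with $\Delta_{\mathbb S}Y=-\lambda Y$. Recall that $\Delta_{\mathbb S}\nabla Y=(k-2-\lambda)\nabla Y$. For $\lambda=0$ the only equation is $(\mu-d)\phi=0$. For $\lambda>0$ we obtain a $2\times2$ system whose determinant is, up to a nonzero constant,
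$$(\lambda+d-\mu)(\lambda-2k+4-\mu)+2(d-2)\lambda .\tag{2.5}$$
For $\lambda=k-1$ this equals $(\mu-n-1)(\mu-k-1)>0$. All remaining eigenvalues satisfy $\lambda\ge2k$, and then (2.5) is clearly positive.

Hence $A=0$, or else $m=n$ and $A=r^nBx$. For $B\ne0$ the latter is a polynomial exactly when $n$ is even, and it lies in $\ker K_n$ by (2.2)–(2.4). When $\mu=0$, the field (2.3) is orthogonal to every Killing field. A dimension count then identifies $(\operatorname{im}L_n)^\perp$.

(b) Suppose $K_mA=0$. The trace of (2.4) gives $\operatorname{div}\xi=-(k-1)\phi$. Then (2.2) and the divergence of (2.3) become
$$(\Delta_{\mathbb S}+\mu-d+2k-2)\phi=0,\qquad (k-1)(\Delta_{\mathbb S}+\mu+2k-4)\phi+(d-2)\Delta_{\mathbb S}\phi=0 .$$
Together they give $(\Delta_{\mathbb S}+k-1)\phi=0$, so $\phi=v\cdot\theta$ for some $v\in\mathbb R^k$. If $v\ne0$, the first equation forces $\mu=n+1$, that is, $m=n+1$. One checks directly that $K_{n+1}(r^{n+2}v)=0$ for $r>0$.

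After subtracting this solution we have $\phi=0$. Then $\xi$ is Killing by (2.4), and $\mu\xi=0$ by (2.3). So $A$ is $r^{n+2}v$ or $r^nBx$. Neither is a nonzero polynomial when $n$ is odd. ∎

**Remark 2.3.** For $m>n$, the map $L_m$ can be singular even though $K_m$ is injective. For example, (2.5) vanishes when $(n,k,m)=(1,5,3)$ and $\lambda=4$. For curves in dimension six, the window condition therefore fails to determine $\sigma$ at the first order beyond [3, Theorem 6.2]. An all-orders normal form must involve more of $F$ than $Z$.

### 2.2 Invariant Taylor coefficients

Only the leading coefficient of $F$ is conformally invariant. We define the later ones by applying a polynomial in an invariant operator, an idea borrowed from the curved Casimir construction of splitting operators [4].

On densities of weight $w\in\{0,1\}$, acting componentwise on tuples, define the conformally invariant operators
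$$\mathsf D_\alpha=N_\alpha\cdot\hat D,\qquad \mathsf R_{\alpha\beta}=\sigma_\alpha\mathsf D_\beta-\sigma_\beta\mathsf D_\alpha,\qquad Q=-c\,\sigma_\alpha\mathsf D_\alpha-\tfrac12\mathsf R_{\alpha\beta}\mathsf R_{\alpha\beta}.$$

**Lemma 2.4.** *The operator $Q$ preserves $\mathcal I^j$, and acts on $\mathcal I^j/\mathcal I^{j+1}$ as the scalar $\nu_j=j(j-n-2w)$. If $\sigma'-\sigma\in\mathcal I^{m+1}$ with $m\ge1$, then $Q'-Q$ maps $\mathcal I^j$ into $\mathcal I^{j+m}$.*

*Proof.* By (1.1), $\mathsf D_\alpha$ acts on leading terms as $\partial_\alpha-c^{-1}x_\alpha\Delta_x$. Hence $\mathsf R_{\alpha\beta}$ acts as $x_\alpha\partial_\beta-x_\beta\partial_\alpha$, and $Q$ acts as
$$-cj+r^2\Delta_x-\Delta_{\mathbb S}=-cj+j(j+k-2)=\nu_j .$$
The second claim holds because $\hat Df_1\cdot\hat Df_2\in\mathcal I^{i+j-2}$ for $f_1\in\mathcal I^i$ and $f_2\in\mathcal I^j$. ∎

Let $f\in\mathcal I^1$ and $p\ge n+2w$. For $1\le j<p$ we have $\nu_p-\nu_j=(p-j)(p+j-n-2w)\ne0$, so we may define
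$$f^{(p)}=\bigg[\prod_{j=1}^{p-1}\frac{Q-\nu_j}{\nu_p-\nu_j}\,f\bigg]_p .\tag{2.6}$$
By Lemma 2.4, the product maps $\mathcal I^1$ into $\mathcal I^p$, and the following hold.

- **(T1)** If $f\in\mathcal I^p$, then $f^{(p)}=[f]_p$.
- **(T2)** If $f\in\mathcal I^j$ and $p<j+m$, then $f^{(p)}$ is unaffected when the density $\sigma$ used in $Q$ is changed by an element of $\mathcal I^{m+1}$.

## 3 Defining densities for parallelized embeddings

### 3.1 All orders

At each order we first make $Z$ as small as possible. We then use any remaining freedom to make $F$ as small as possible. Orthogonal complements are used in the same way in the classical theory of normal forms.

**Definition 3.1.** A defining density is *normal* if it satisfies the following condition $(\mathrm N_m)$ for every $m\ge1$.

- For $m\le n$: $Z\in\mathcal I^{m+1}$ and $[Z]_{m+1}\perp\operatorname{im}L_m$.
- For $m>n$: $Z^{(m+1)}\perp\operatorname{im}L_m$ and $F^{(m)}\perp K_m(\ker L_m)$.

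These conditions are conformally invariant and $\mathrm O(k)$-invariant. If $L_1,\dots,L_m$ are invertible, then $(\mathrm N_1),\dots,(\mathrm N_m)$ simply say that $Z\in\mathcal I^{m+2}$. The case $m=2$ is the normalization of [3, Theorem 6.2].

**Theorem 3.2.** *Every parallelized conformal submanifold $\Lambda^n\hookrightarrow(M^d,\boldsymbol c)$ of codimension $k\ge2$ has a normal defining density $\sigma$.*

(a) *If $n$ is odd, then $\sigma$ is unique to infinite order, and $Z\in\mathcal I^{n+2}$.*

(b) *If $n$ is even, then $[Z]_{n+1}=r^n\mathcal Cx$ for a skew matrix $\mathcal C$ of densities of weight $-n$ on $\Lambda$. Any other normal $\sigma'$ satisfies*
$$\sigma'-\sigma\equiv r^nBx \bmod \mathcal I^{n+2},\qquad B_{\alpha\beta}=-B_{\beta\alpha}.$$
*If $B=0$, then $\sigma'-\sigma\equiv r^{n+2}v \bmod \mathcal I^{n+3}$. If also $v=0$, then $\sigma'$ and $\sigma$ agree to infinite order. Every $B$ occurs, and when $B=0$ every $v$ occurs. In particular, $\sigma \bmod \mathcal I^{n+1}$ and $\rho \bmod \mathcal I^{n+3}$ are canonical.*

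*Proof.* Suppose $\sigma$ satisfies $(\mathrm N_j)$ for all $j<m$. Add to it an element of $\mathcal I^{m+1}$ with leading term $A$. By Lemma 2.1, (T1) and (T2), the earlier conditions are preserved.

If $m\le n$, then $Z\in\mathcal I^{m+1}$ by induction and Lemma 2.2(a), and $[Z]_{m+1}$ changes by $L_mA$. So $(\mathrm N_m)$ can be achieved, and it determines $A$ modulo $\ker L_m=\ker K_m$.

If $m>n$, the same three facts give
$$Z^{(m+1)}\mapsto Z^{(m+1)}+L_mA,\qquad F^{(m)}\mapsto F^{(m)}+K_mA .$$
The first half of $(\mathrm N_m)$ can be achieved, and it determines $A$ modulo $\ker L_m$. The second half can then be achieved by adding an element of $\ker L_m$. This determines $A$ modulo $\ker K_m$.

Each step is linear algebra with constant coefficients, so $A$ can be chosen smooth along $\Lambda$. Borel's lemma now produces a normal $\sigma$.

The same computation shows that if two normal densities first differ in degree $m+1$, then the leading term of their difference lies in $\ker K_m$. It also shows that any section of $\ker K_m$ may be added at step $m$. Lemma 2.2 gives (a) and (b). The claim about $\rho$ follows from $x\cdot Bx=0$. ∎

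The recursion is local: each canonical Taylor coefficient is a universal expression in finitely many derivatives of the data.

### 3.2 Optimality

The freedom in Theorem 3.2(b) might be a defect of the Gram matrix method. We show that it is not, even in Euclidean space.

A *natural rule* for $\sigma \bmod \mathcal I^p$ assigns to each parallelized $n$-dimensional submanifold of $\mathbb R^d$ a defining density modulo $\mathcal I^p$. We require that the rule commute with local conformal maps. We also require that its Taylor coefficients at a point be smooth functions of a fixed finite jet of the data at that point. A natural rule for $\rho \bmod \mathcal I^p$ is defined in the same way, where now $\rho$ is any density of weight 2 with $\rho\equiv r^2 \bmod \mathcal I^3$.

**Theorem 3.3.** *If $n$ is even, there is no natural rule for $\sigma \bmod \mathcal I^{n+2}$, and there is none for $\rho \bmod \mathcal I^{n+4}$.*

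*Proof.* Let $\Lambda=\mathbb R^n\times\{0\}$, with its constant frame. The metric $r^{-2}g$ on $\mathbb R^d\setminus\Lambda$ is the product $H^{n+1}\times\mathbb S$. The Killing fields of the hyperbolic factor form a Lie algebra $\mathfrak{so}(n+1,1)$ of conformal fields on $\mathbb R^d$. They preserve $\Lambda$ and the densities $x_\alpha$.

Suitably normalized, the Casimir element acts on functions as the hyperbolic Laplacian. On densities of weight $w$ it therefore acts as
$$(r\partial_r-w)(r\partial_r-w-n)+r^2\Delta_y .\tag{3.1}$$
On densities of weight $w$ on $\Lambda$ it acts as the scalar $w(w+n)$. The linearization of a natural rule at $\Lambda$ is a linear differential operator that intertwines the actions of $\mathfrak{so}(n+1,1)$, and hence intertwines the Casimirs.

Suppose there is a rule for $\sigma \bmod \mathcal I^{n+2}$. Rotate the frame by $\exp(tf(y)B)$, where $B\neq0$ is a constant skew matrix and $f$ has weight 0. Let $p_j$ be the part of $\dot\sigma$ of degree $j$ in $x$, so that $p_1=fBx$. The Casimir annihilates $f$, so (3.1) with $w=1$ gives
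$$(j-1)(j-1-n)\,p_j+r^2\Delta_yp_{j-2}=0,\qquad 3\le j\le n+1 .$$
Taking $j=3,5,\dots,n+1$ yields $\Delta_y^{n/2}f=0$. This is absurd, since $f$ was arbitrary.

Now suppose there is a rule for $\rho \bmod \mathcal I^{n+4}$. Invariance under translations and dilations forces it to assign $r^2$ to $\Lambda$. Deform $\Lambda$ to the graph $x_1=tf(y)$ inside $\mathbb R^{n+1}$, framed by its unit normal in $\mathbb R^{n+1}$ together with $\partial_2,\dots,\partial_k$. This class of deformations is preserved by $\mathfrak{so}(n+1,1)$, and $f$ transforms with weight 1.

Choose representatives $\rho_t$ with $\rho_0=r^2$ exactly. Then $\dot\rho$ is well defined modulo $\mathcal I^{n+4}$, and its part of degree one is $p_1=-2fx_1$. The Casimir acts on $f$ as $n+1$, so (3.1) with $w=2$ gives
$$(j-1)(j-3-n)\,p_j+r^2\Delta_yp_{j-2}=0,\qquad 3\le j\le n+3 .$$
Hence $\Delta_y^{n/2+1}f=0$ for all $f$, again a contradiction. ∎

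## 4 Removing the parallelization

A $k$-tuple $\sigma_\alpha$ necessarily singles out a normal frame. To avoid this, we let $\sigma$ take values in a vector bundle that is itself determined by $\rho$. For a density $\rho$ of weight 2 with $\rho\equiv r^2 \bmod \mathcal I^3$, define the self-adjoint tractor endomorphism
$$(T_\rho)_{AB}=\tfrac12\hat D_{(A}\hat D_{B)}\rho+\tfrac{k}{d+2}\,h_{AB}.$$

For the estimates we use a weighted order of vanishing. Say that $(t^+,t^a,t^-)\in\mathcal F^j$ if
$$t^+\in\mathcal I^{j+1},\qquad t^a\in\mathcal I^j,\qquad t^-\in\mathcal I^{j-1}.$$
Extend this to tensor powers by letting degrees add, with $\mathcal F^j=\mathcal I^j$ for scalars. Contraction preserves the degree. The formulas of Section 1.1 show that $\nabla$ and $D$ lower it by at most one. Moreover $X\in\mathcal F^1$, and an endomorphism in $\mathcal F^3$ vanishes on $\Lambda$.

For any defining density, $N_\alpha\in\mathcal F^0$ and the top slot of $\nabla N_\alpha$ vanishes. Therefore
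$$\nabla N_\alpha\in\mathcal F^0,\qquad \hat DN_\alpha\in\mathcal F^0 .\tag{4.1}$$
Fix an auxiliary scale and local normal frame, and put $N^0_\alpha=\hat Dx_\alpha$.

**Lemma 4.1.** *Along $\Lambda$, the eigenvalues of $T_\rho$ are $0$ and $1$. Near $\Lambda$, the spectral subbundle $E_\rho$ belonging to the eigenvalues near $1$ is positive definite of rank $k$. It has an orthonormal frame $e_\alpha(\rho)\equiv N_\alpha^0 \bmod \mathcal F^1$ whose connection form $\mathcal A_{\alpha\beta}(\rho)=e_\alpha\cdot\nabla e_\beta$ satisfies*
$$\rho'-\rho\in\mathcal I^{m+2}\ \Longrightarrow\ \mathcal A(\rho')-\mathcal A(\rho)\in\mathcal I^m\qquad(m\ge1).$$

*Proof.* If $\rho'-\rho\in\mathcal I^{m+2}$, then $T_{\rho'}-T_\rho\in\mathcal F^m$. So to compute $T_\rho \bmod \mathcal F^1$ we may take $\rho=x_\alpha x_\alpha$. Recall from [3, Section 4] that $\hat D_AX_B=h_{AB}$ and
$$\hat D(f_1f_2)=(\hat Df_1)f_2+f_1\hat Df_2-\tfrac{2}{d+2w_1+2w_2-2}\,X\,\hat Df_1\cdot\hat Df_2 .$$
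This gives
$$\tfrac12\hat D\rho=x_\alpha N^0_\alpha-\tfrac1{d+2}X\,N^0_\alpha\cdot N^0_\alpha .$$
Applying $\hat D$ again and using (4.1), we obtain $T_\rho\equiv N^0_\alpha\otimes N^0_\alpha \bmod \mathcal F^1$. Thus $T_\rho\equiv\Pi_0 \bmod \mathcal F^1$, where $\Pi_0$ is the orthogonal projector onto the span of the $N^0_\alpha$. It follows that $(T_\rho^2-T_\rho)^3$ vanishes on $\Lambda$.

Near $\Lambda$ we may therefore define the self-adjoint projector
$$\Pi_\rho=\frac1{2\pi i}\oint_{|z-1|=1/2}(z-T_\rho)^{-1}\,dz,$$
whose image is $E_\rho$. By the Cayley–Hamilton theorem, the resolvent is a polynomial in $T_\rho$ with smooth coefficients, so it lies in $\mathcal F^0$. The resolvent identity then gives $\Pi_\rho-\Pi_0\in\mathcal F^1$ and $\Pi_{\rho'}-\Pi_\rho\in\mathcal F^m$. Taking traces shows that $E_\rho$ has rank $k$.

The matrix $\Gamma_{\alpha\beta}=N^0_\alpha\cdot\Pi_\rho N^0_\beta$ is the identity on $\Lambda$. So $E_\rho$ is positive definite, with orthonormal frame
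$$e_\alpha=(\Gamma^{-1/2})_{\alpha\beta}\,\Pi_\rho N^0_\beta .$$
This frame satisfies $e_\alpha-N^0_\alpha\in\mathcal F^1$, so $\nabla e_\alpha\in\mathcal F^0$ by (4.1). Also, $N^0_\alpha\cdot e_\beta=(\Gamma^{1/2})_{\alpha\beta}$ is symmetric.

Finally, put $\epsilon_\alpha=e_\alpha(\rho')-e_\alpha(\rho)\in\mathcal F^m$. Since connection forms are skew,
$$\mathcal A'_{\alpha\beta}-\mathcal A_{\alpha\beta}=\epsilon_{[\alpha}\cdot\nabla e'_{\beta]}-\nabla e_{[\alpha}\cdot\epsilon_{\beta]}+\mathrm d\big(e_{[\alpha}\cdot\epsilon_{\beta]}\big).$$
The first two terms lie in $\mathcal I^m$. By the symmetry just noted, $e_{[\alpha}\cdot\epsilon_{\beta]}=(e-N^0)_{[\alpha}\cdot\epsilon_{\beta]}\in\mathcal I^{m+1}$. So the last term lies in $\mathcal I^m$ as well. ∎

Along $\Lambda$ we have $e_\alpha=(0,n_\alpha,*)$, so the middle slot identifies $E_\rho|_\Lambda$ with the weighted normal bundle.

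Call a tractor $\boldsymbol\sigma$ of weight 1 a *defining tractor* if it has the following properties:

- the density $\rho=\boldsymbol\sigma\cdot\boldsymbol\sigma$ satisfies $\rho\equiv r^2 \bmod \mathcal I^3$;
- $\boldsymbol\sigma$ takes values in $E_\rho$;
- its components in an orthonormal frame of $E_\rho$ form a defining density for the corresponding normal frame.

Define $G$, $F$, $Z$ and $Q$ as before, but couple $\hat D$ to the connection on $E_\rho$ obtained by projecting the tractor connection. Then Definition 3.1 makes sense for defining tractors and involves no choice of frame.

**Theorem 4.2.** *Every conformal submanifold of codimension $k\ge2$ locally has a normal defining tractor. Theorem 3.2 holds for its components in the frames $e_\alpha(\rho)$. In particular:*

- *if $n$ is odd, then $\boldsymbol\sigma$, $\rho$ and $E_\rho$ are determined to infinite order by $\Lambda\hookrightarrow(M,\boldsymbol c)$ alone;*
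- *if $n$ is even, then $\rho \bmod \mathcal I^{n+3}$ is determined by $\Lambda\hookrightarrow(M,\boldsymbol c)$ alone, and this order is optimal.*

*Proof.* The map $(\sigma_\alpha)\mapsto\sigma_\alpha\,e_\alpha(\sigma_\gamma\sigma_\gamma)$ is a bijection from germs of defining densities to germs of defining tractors. So it suffices to prove Lemmas 2.1 and 2.4 with $\nabla$ coupled to $\mathcal A(\rho)$.

For a fixed connection their proofs are unchanged, since they use only (1.1). If $\sigma'-\sigma\in\mathcal I^{m+1}$, then $\rho'-\rho\in\mathcal I^{m+2}$, so $\mathcal A'-\mathcal A\in\mathcal I^m$ by Lemma 4.1. Such a change of connection alters $\hat Df_1\cdot\hat Df_2$ by an element of $\mathcal I^{i+j+m-1}$, for $f_1\in\mathcal I^i$ and $f_2\in\mathcal I^j$. It therefore alters $G$ by an element of $\mathcal I^{m+1}$, and $Q$ by an operator raising the order by $m+1$. Neither lemma is affected.

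The proof of Theorem 3.2 now applies word for word. Optimality follows from Theorem 3.3. ∎

## 5 Holographic Willmore invariants

In this section $n$ is even and $\sigma$ is normal. The first subsection applies both to defining densities and to defining tractors.

### 5.1 Obstructions

In addition to $\mathcal C$, define the densities of weight $-n-1$
$$\mathcal B_\alpha=\big\langle(d+2)\theta_\alpha\theta_\beta Z^{(n+2)}_\beta-4Z^{(n+2)}_\alpha\big\rangle,\qquad \mathcal W_\alpha=\big\langle\theta_\alpha\big((d+2)\theta_\beta\theta_\gamma F^{(n+1)}_{\beta\gamma}-2F^{(n+1)}_{\beta\beta}\big)\big\rangle .$$

**Lemma 5.1.** *Work in a minimal scale. For a defining tractor, fix the bundle $E_\rho$ with its connection, and use a frame that is parallel along the normal geodesics.*

(a) *We have $\sigma\equiv x \bmod \mathcal I^3$ and $F\in\mathcal I^2$.*

(b) *If $f\in\mathcal I^{p-1}$, then $f^{(p)}$ is the ordinary Taylor coefficient of $f$ of degree $p$.*

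(c) *Adding to $\sigma$ a homogeneous polynomial $A$ in $x$ of degree $m+1\ge3$ changes $F$ by $K_mA \bmod \mathcal I^{m+2}$.*

*Proof.* The improved form of (1.1) is available. It shows that the defining density $x$ has $F\in\mathcal I^2$, and so satisfies $(\mathrm N_1)$. Since $L_1$ is invertible, (a) follows.

By (a) and the improved (1.1), $Q$ differs from $r\partial_r(r\partial_r-n-2w)$ by an operator raising the order by two. This gives (b). Inserting the same two facts in (2.1) gives (c), because the quadratic terms lie in $\mathcal I^{2m}\subset\mathcal I^{m+2}$. ∎

**Proposition 5.2.** *The densities $\mathcal C$, $\mathcal B$ and $\mathcal W$ do not depend on the choice of normal $\sigma$. They vanish if some $\sigma$ has $F\in\mathcal I^{n+2}$.*

*Proof.* We first check that a correction in $\mathcal I^{n+2}$, with leading term $A$, does not change them. It does not affect $\mathcal C$. It changes $F^{(n+1)}$ by $K_{n+1}A$ and $Z^{(n+2)}$ by $L_{n+1}A$.

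Fix $v\in\mathbb R^k$ and put $Y=v\cdot\theta$. Then $v=Y\theta+\nabla Y$ and $\Delta_{\mathbb S}\nabla Y=-\nabla Y$. By (2.2)–(2.4) with $\mu=n+1$, the change in $\mathcal W\cdot v$ is
$$-2\big\langle Y(\Delta_{\mathbb S}+k-1)\phi\big\rangle=0 .$$
The change in $\mathcal B\cdot v$ is
$$-\tfrac{2(d-2)}d\big\langle(2-2k)\phi Y+2\,\xi\cdot\nabla Y\big\rangle+\tfrac{4(d-2)}d\big\langle\xi\cdot\nabla Y-(k-1)\phi Y\big\rangle=0 .$$

Now let $\sigma'$ be another normal solution, with $B$ as in Theorem 3.2(b). In the setting of Lemma 5.1, put $\sigma''=\exp(r^nB)\sigma$. This leaves $\rho$, and hence $E_\rho$, unchanged. Moreover,
$$\sigma''-\sigma\equiv r^nBx \bmod \mathcal I^{n+3}.$$
By Lemmas 5.1(c), 2.1 and 2.2, we have $F''-F\in\mathcal I^{n+2}$, and hence $Z''-Z\in\mathcal I^{n+3}$. By (T2), $\sigma''$ and $\sigma$ give the same $\mathcal C$, $\mathcal B$ and $\mathcal W$. Since $\sigma'-\sigma''\in\mathcal I^{n+2}$, so does $\sigma'$.

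Finally, a $\sigma$ with $F\in\mathcal I^{n+2}$ satisfies $(\mathrm N_m)$ for $m\le n+1$. It can be made normal by a correction in $\mathcal I^{n+3}$, which leaves $F$ in $\mathcal I^{n+2}$. ∎

For defining tractors, $\mathcal C$, $\mathcal B$ and $\mathcal W$ are thus conformal invariants of the embedding alone.

Consider now a smooth family $\Lambda_t$ of parallelized submanifolds with normal velocity $v_\alpha n_\alpha$. In a minimal scale for $\Lambda_0$, put $\omega_{\alpha\beta}=g(\nabla_tn_\alpha,n_\beta)$ at $t=0$. The recursion in Theorem 3.2 can be run smoothly in $t$. Differentiate the identities $\sigma_t=0$ and $\nabla\sigma_{t\alpha}=n_{t\alpha}$ along $\Lambda_t$. The normal-normal part of $\nabla^2x_\alpha$ vanishes on $\Lambda_0$, so we obtain
$$\dot\sigma\equiv-v+\omega x \bmod \mathcal I^2 .\tag{5.1}$$

**Proposition 5.3.** *To first order in a deformation of $\mathbb R^n\subset\mathbb R^d$ with its constant frame,*
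$$\mathcal C=\frac{\bar\Delta^{n/2-1}\bar\nabla^a\beta_a}{d\,((n-2)!!)^2},\qquad \mathcal W=-\frac{2n\,\bar\Delta^{n/2}H}{k\,(n!!)^2},\qquad \mathcal B=\frac{n-k}{d}\,\mathcal W,$$
*where bars refer to the induced metric. The last two formulas also hold for defining tractors.*

*Proof.* Take $\sigma_0=x$, so that $F_0=0$ and $\dot F_{\alpha\beta}=2\partial_{(\alpha}\dot\sigma_{\beta)}-\frac2dx_{(\alpha}\Delta\dot\sigma_{\beta)}$. Consider
$$\tau=-\sum_{j=0}^{n/2}a_jr^{2j}\Delta_y^jv+\sum_{j=0}^{n/2-1}b_jr^{2j}(\Delta_y^j\omega)x,$$
where
$$a_0=b_0=1,\qquad a_j=\frac{a_{j-1}}{2j(n+2-2j)},\qquad b_j=\frac{b_{j-1}}{2j(n-2j)} .$$
When $\tau$ is substituted for $\dot\sigma$, the sums telescope to $\dot F_{\alpha\beta}=2x_{(\alpha}\zeta_{\beta)}$, with
$$\zeta=\frac1d\bigg(\frac{r^n\Delta_y^{n/2+1}v}{(n!!)^2}-\frac{r^{n-2}(\Delta_y^{n/2}\omega)x}{((n-2)!!)^2}\bigg).$$
Thus $\tau$ satisfies (5.1) and the linearizations of $(\mathrm N_1),\dots,(\mathrm N_n)$. By Lemma 2.2, $\dot\sigma-\tau\equiv r^nBx \bmod \mathcal I^{n+2}$ for some skew $B$. As in Proposition 5.2, this difference does not contribute to the invariants.

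The formulas now follow from Lemma 5.1(b), using $\langle\theta_\alpha\theta_\beta\rangle=\delta_{\alpha\beta}/k$, $\dot H=-\frac1n\Delta_yv$ and $\dot\beta=-\mathrm d\omega$.

For defining tractors, the frame $e_\alpha=N^0_\alpha$ is parallel at $t=0$. Hence $\dot{\mathcal A}_{\alpha\beta}=\mathrm d(e_\alpha\cdot\dot e_\beta)$, which is removed by a first-order change of frame. The same calculation then applies. ∎

So $\mathcal W$ is a Willmore invariant in every even dimension and codimension. The density $\mathcal C$ generalizes the Coulomb gauge obstruction found for surfaces in [3].

### 5.2 First variation

From here to the end of the section, $\Lambda$ is closed and parallelized. Off $\Lambda$, put $g_+=\rho^{-1}g$ and $u=\rho^{-1/2}\sigma\in\mathbb S$. Evaluating (2.1) in the scale $g_+$ gives
$$G(u,u)=\tfrac2d\big(|\mathrm du|^2_+-J_+\big),\qquad Fu=F(u,u)\,u-\tfrac1d\big(\Delta_+u+|\mathrm du|_+^2u\big),\tag{5.2}$$
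and
$$J_+-J_0=\operatorname{tr}F-\tfrac{d+2}2F(u,u),\qquad J_0:=k-1-\tfrac d2 .\tag{5.3}$$
The window condition $Z=0$ therefore says that $u$ is a harmonic map and that $J_+=|\mathrm du|_+^2-\frac d2$. We will see that these are Euler–Lagrange equations.

Let $\Omega$ be a volume density off $\Lambda$ such that $r^N\Omega$ is smooth in $(y,\theta,r)$ for some $N$. Write $\Omega\sim\sum_j c_j(y,\theta)\,r^j\,dr\,d\theta\,dA$, and set
$$\operatorname{Res}\Omega=\int_\Lambda\langle c_{-1}\rangle\,dA .$$
Up to the factor $|\mathbb S|$, this is the coefficient of $\log(1/\varepsilon)$ in the integral of $\Omega$ over $r>\varepsilon$. It does not depend on the metric used to define $r$. By Stokes' theorem, it vanishes on divergences of vector fields with the same kind of singularity.

In analogy with [9, 10, 14], define
$$\mathcal V=\operatorname{Res}\,dv_+ .$$
Since $dv_+=O(r^{-n-1})\,dr\,d\theta\,dA$, this depends only on $\rho \bmod \mathcal I^{n+3}$. It is therefore a conformal invariant of the parallelized embedding.

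**Theorem 5.4.** *For a family of closed parallelized submanifolds of even dimension,*
$$\dot{\mathcal V}=\int_\Lambda\Big(\frac d2\,\mathcal B_\alpha v_\alpha+\frac{2d}k\,\mathcal C_{\alpha\beta}\omega_{\alpha\beta}\Big)\,dA .$$

*Proof.* Put
$$\mathcal L=\big(|\mathrm du|_+^2-J_+-\tfrac{d-2}2\big)dv_+=\big(1+\tfrac d2F(u,u)\big)dv_+ .$$
Because $\mathcal C$ is skew, $F(u,u)=O(r^{n+1})$. Hence $\mathcal V=\operatorname{Res}\mathcal L$ for every $t$.

Pull back by a flow that carries $\Lambda_0$ to $\Lambda_t$. The $t$-derivative of the pulled-back integrand is $\dot{\mathcal L}$ plus a Lie derivative, which is a divergence. So $\dot{\mathcal V}=\operatorname{Res}\dot{\mathcal L}$.

Write $\rho^{-1/2}\dot\sigma=\phi u+\dot u$. Then $\dot g_+=-2\phi g_+$ and $\dot J_+=2\phi J_++\Delta_+\phi$. Using (5.2), and working modulo divergences,
$$\begin{aligned}\dot{\mathcal L}&\equiv\Big(-\tfrac{d(d-2)}2F(u,u)\,\phi+2d\,Fu\cdot\dot u\Big)dv_+\\&=\tfrac d2\Big(4Z\cdot\dot\sigma-(d+2)(Z\cdot u)(\dot\sigma\cdot u)\Big)\rho^{-1}dv_+ .\end{aligned}\tag{5.4}$$
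In a minimal scale, Lemma 5.1 gives
$$u=\theta+O(r^2),\qquad \rho^{-1}dv_+=r^{-n-3}\big(1+O(r^2)\big)\,dr\,d\theta\,dA,$$
$$Z=r^{n+1}\mathcal C\theta+r^{n+2}Z^{(n+2)}(\theta)+O(r^{n+3}).$$
Substituting these and (5.1) into (5.4) and taking the residue proves the formula. ∎

By Proposition 5.3, the leading term of the gradient $\mathcal B$ vanishes when $n=k$, whereas that of $\mathcal W$ never does.

### 5.3 Surfaces

Let $n=2$, so that $d=k+2$. In [3, Sections 6.3 and 7] one writes
$$F_{\alpha\beta}=F^{(2)}_{\alpha\beta\gamma_1\gamma_2}\sigma_{\gamma_1}\sigma_{\gamma_2}+F^{(3)}_{\alpha\beta\gamma_1\gamma_2\gamma_3}\sigma_{\gamma_1}\sigma_{\gamma_2}\sigma_{\gamma_3},$$
with $N_\alpha\cdot\hat DF^{(2)}=0$ along $\Lambda$. The Willmore invariant of that paper is then
$$I_\alpha=F^{(3)}_{\alpha\gamma\gamma\delta\delta}-\tfrac12F^{(3)}_{\gamma\gamma\delta\delta\alpha}.$$
In a minimal scale, the condition on $F^{(2)}$ says that its first normal derivatives vanish. So $F^{(3)}|_\Lambda$ is the cubic Taylor coefficient of $F$, which agrees with (2.6) by Lemma 5.1.

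**Theorem 5.5.** *Under normal variations with $\omega=0$, the Blitz–Šilhan invariant $I$ is the gradient of the conformally invariant energy*
$$\frac16\int_\Lambda\Big((d-2)\big(H_\alpha H_\alpha+\bar g^{ab}P_{ab}\big)-\beta_{a\alpha\beta}\beta^a{}_{\alpha\beta}\Big)\,dA .$$

*Proof.* In a minimal scale, $Z^{(4)}=F^{(3)}x$. Averaging quartic monomials over $\mathbb S$ gives
$$\mathcal W_\alpha-\mathcal B_\alpha=\big\langle4F^{(3)}_{\alpha\beta}\theta_\beta-2\theta_\alpha F^{(3)}_{\beta\beta}\big\rangle=\frac{12}{kd}\,I_\alpha .$$

Let $\mathcal Y=\operatorname{Res}\big((kJ_0-dJ_+)\,dv_+\big)$. Modulo divergences, the variation of its integrand is
$$dk\,(J_+-J_0)\,\phi\,dv_+ .\tag{5.5}$$
Here $J_+-J_0=O(r^2)$ by (5.3), and $\phi=-r^{-1}v\cdot\theta+O(r)$ by (5.1). Hence (5.3) gives $\dot{\mathcal Y}=\frac{dk}2\int_\Lambda\mathcal W\cdot v\,dA$. Together with Theorem 5.4, this shows that $I$ is the gradient of $\frac16(\mathcal Y-k\mathcal V)$ when $\omega=0$.

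It remains to evaluate this energy, which we do in a minimal scale. Along the segment from $x$ to $\sigma$ we have $F\in\mathcal I^2$, and the variation lies in $\mathcal I^3$. So (5.4) and (5.5) have no residue there. We may therefore evaluate $\mathcal Y$ and $\operatorname{Res}\mathcal L$ using $x$ in place of $\sigma$.

The standard Fermi expansions [13, Chapter 9] read
$$dv_g=\big(1+q_1+O(r^3)\big)\,dx\,dA,\qquad g^{\alpha\alpha}=k+q_2+O(r^3),$$
where $q_1$ and $q_2$ are quadratic in $x$. With $U=R_{\alpha\gamma\alpha\gamma}$, their averages are
$$k\langle q_1\rangle=-\tfrac12|II|^2-\tfrac12\mathrm{Ric}_{\alpha\alpha}+\tfrac13U,\qquad k\langle q_2\rangle=|\beta|^2+\tfrac13U .$$
For $\sigma=x$ we have, modulo $O(r^3)$,
$$J_+=r^2J+r\Delta r-\tfrac d2=J_0+2q_1+r^2J,\qquad |\mathrm du|_+^2=k-1+q_2 .$$
Since $J_0=\frac k2-2$, it follows that
$$\begin{aligned}\mathcal Y-k\mathcal V&=\operatorname{Res}\big((k^2-2k-2J_+-k|\mathrm du|_+^2)\,dv_+\big)\\&=\int_\Lambda\big(-2k\langle q_1\rangle-k\langle q_2\rangle-2J\big)\,dA\\&=\int_\Lambda\big(|II|^2+\mathrm{Ric}_{\alpha\alpha}-U-2J-|\beta|^2\big)\,dA .\end{aligned}$$
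In an orthonormal tangent frame, $\mathrm{Ric}_{\alpha\alpha}-U=kP_{ii}+2J-R_{ijij}$. The Gauss equation gives $\overline{\mathrm{Sc}}=R_{ijij}-|II|^2$. Therefore
$$\mathcal Y-k\mathcal V=\int_\Lambda\big(kP_{ii}-|\beta|^2\big)\,dA-4\pi\chi(\Lambda).$$
Both $\int|\beta|^2$ and the Willmore energy $\int(|H|^2+P_{ii})$ are conformally invariant; see [12] for the latter. This gives the stated expression in an arbitrary scale, up to a topological constant. ∎

## 6 The extension problem

Let $\sigma$ be any defining density, and let $\bar f$ be a density of weight $w\in\mathbb R$ on $\Lambda$. Problem 8.10 of [3] asks for an extension $f$ of $\bar f$ with
$$N^{A_1}_{(\alpha_1}\cdots N^{A_m}_{\alpha_m)}D_{A_1}\cdots D_{A_m}f\,\big|_\Lambda=0,\qquad m=1,2,\dots\tag{6.1}$$
It is treated there for $m\le2$.

**Theorem 6.1.** *Suppose that neither $d+2w$ nor $n+2w$ is a positive even integer. Then every $\bar f$ has an extension satisfying (6.1) for all $m$, unique to infinite order. For each excluded weight there is an $m$ such that the first $m$ equations fail to determine $f \bmod \mathcal I^{m+1}$.*

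*Proof.* We use the filtration of Section 4. The operator $D$ lowers the degree by at most one. By (4.1), its commutator with multiplication by $N_\alpha$ does not lower the degree.

Hence the $m$-th expression in (6.1) vanishes on $\mathcal I^{m+1}$. On $\mathcal I^m$ it equals $\mathsf d_{(\alpha_1}\cdots\mathsf d_{\alpha_m)}[f]_m$, where
$$\mathsf d_\alpha=c\,\partial_\alpha-x_\alpha\Delta_x,$$
and $c$ starts at $d+2w-2$ and drops by 2 after each application. Direct calculation shows that $\mathsf d_\alpha\mathsf d_\beta$ is symmetric in $\alpha,\beta$, and that
$$\mathsf d_\alpha\mathsf d_\alpha=(c-2)(c-k-2r\partial_r)\Delta_x+r^2\Delta_x^2 .$$

So the $m$-th equation determines the correction of degree $m$ exactly when the pairing $(q,p)\mapsto q(\mathsf d)p$ on $\mathcal P_m$ is nondegenerate. This pairing is $\mathrm O(k)$-invariant. It is therefore diagonal with respect to the decomposition of $\mathcal P_m$ into the inequivalent irreducible summands $r^{2j}\mathcal H_\ell$, where $2j+\ell=m$ and $\mathcal H_\ell$ denotes the harmonic polynomials of degree $\ell$.

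For $p\in\mathcal H_\ell$ we have
$$\mathsf d_\alpha\mathsf d_\alpha(r^{2j}p)=2j(2j+2\ell+k-2)\,(d+2w-2j-2)\,(n+2w-2j-2\ell)\,r^{2j-2}p,$$
$$p(\mathsf d)\,p=\prod_{a=1}^{\ell}(d+2w-2a)\cdot p(\partial)\,p .$$
Apply the first formula $j$ times, lowering $w$ by 2 each time, and then apply the second. On each summand, the pairing is a positive definite form multiplied by factors of the form $d+2w-2a$ or $n+2w-2a$, with integers $a\ge1$.

Every such factor occurs: the first for $(j,\ell)=(0,a)$, and the second for $(j,\ell)=(1,a-1)$. Induction on $m$ and Borel's lemma complete the proof. ∎
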